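\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\VT}{\mathrm{VT}}

\begin{document}

\title{Optimal Redundancy for Correcting One Deletion and One Substitution from Nine or More Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(n,N)$ be the least redundancy of a binary code of length $n$ whose codewords are determined by any $N$ distinct reads, each affected by one deletion and at most one substitution. We determine $\rho(n,N)$ up to an additive constant for every $N\ge 9$. It is $\log n+O(1)$ for $9\le N\le n+4$, it is $\log\log n+O(1)$ for $n+5\le N\le 2n+8$, and it is $O(1)$ for $N\ge 2n+9$. For every $N\ge n+18$ we determine it up to $o(1)$. For nine reads, our bound replaces the bound $2\log n+12\log\log n+O(1)$ of Li, Sun, and Ge. Nine is the exact threshold for subcodes of Levenshtein's single-edit code, since with eight reads every such subcode has redundancy at least $2\log n-O(1)$.
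\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{storage} system that returns several noisy copies of a sequence can work with less redundancy than one that returns a single copy. Levenshtein \cite{Lev01} asked how many distinct copies, or \emph{reads}, a given code needs. Cai et al. \cite{CKNY} and Chrisnata et al. \cite{CKY} fixed the number of reads instead and asked for the largest code.

We study the latter question for one deletion together with one substitution. Write $\B(\x)$ for the set of sequences obtained from $\x$ by deleting one symbol and changing at most one other. A set $\C\subseteq\{0,1\}^n$ is an \emph{$(n,N;\B)$-reconstruction code} if $|\B(\x)\cap\B(\y)|<N$ for all distinct $\x,\y\in\C$. Let $\rho(n,N)$ be the minimum of the redundancy $n-\log|\C|$ over such codes. Logarithms are to base two.

The intersections of these balls were first studied by Song, Cai, and Quek \cite{SCQ} and by Li, Sun, and Ge \cite{LSG25}. The main result of \cite{LSG25} gives codes of redundancy $0$, $1$, $2$, $\log\log n+3$, $\log n+1$, and $3\log n+4$ for $N=4n-8$, $3n-4$, $2n+9$, $n+21$, $31$, and $7$, respectively. The sequel \cite{LSG26} records that $\log n+1$ bits suffice for $N=18$. It also obtains $\log n+3$ for $N=14$, $\log n+12\log\log n+O(1)$ for $N=11$, $2\log n+12\log\log n+O(1)$ for $N=9$, and $3\log n+4$ for $N=5$. For a single read, the two-edit codes of En Gad \cite{EnGad} have redundancy $3\log n+O(\log\log n)$.

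These are upper bounds at particular values of $N$. We prove matching upper and lower bounds for all $N\ge9$. Let $\Phi$ be the standard normal distribution function, and put
\[
\Phi_t\triangleq\Phi\Big(\frac{N-tn}{\sqrt n}\Big)\quad(t=1,2,3),\qquad
\kappa\triangleq\begin{cases}2,&N\le 2n+6,\\ 3,&N\in\{2n+7,2n+8\}.\end{cases}
\]

\begin{theorem}\label{thm:main}
As $n\to\infty$, the following statements hold uniformly in $N$.
\begin{enumerate}
\item If $N\ge 2n+9$, then $\rho(n,N)=1-\log(\Phi_2+\Phi_3)+o(1)$.
\item If $n+18\le N\le 2n+8$, then $\rho(n,N)=\log\log n-\log\big(\Phi_1+(\kappa-1)\Phi_2\big)+o(1)$.
\item If $n+5\le N\le n+17$, then $\log\log n+1-o(1)\le\rho(n,N)\le\log\log n+6$.
\item If $9\le N\le n+4$, then $\log n-o(1)\le\rho(n,N)\le\log n+52$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares some values with \cite{LSG25,LSG26}. In particular, nine reads are as good as $n+4$ reads up to a constant number of bits, and the order of the redundancy drops exactly at $N=n+5$ and at $N=2n+9$. We do not determine $\rho(n,N)$ for $N\le8$. We do show that, for such $N$, no subcode of Levenshtein's single-edit code has redundancy below $2\log n-O(1)$.

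\begin{table}[t]
\renewcommand\arraystretch{1.35}
\caption{The Optimal Redundancy at Selected Values of $N$}\label{tab}
\centering
\begin{tabular}{c|c|c|c}
\hline\hline
$N$ & Upper bound from \cite{LSG25,LSG26} & $\rho(n,N)$ & Reference\\
\hline
$3n-4$ & $1$ & $\log(4/3)+o(1)$ & Theorem \ref{thm:const}\\
$2n+9$ & $2$ & $2+o(1)$ & Theorem \ref{thm:const}\\
$2n+8$ & $\log\log n+3$ & $\log\log n-1+o(1)$ & Theorem \ref{thm:loglog}\\
$n+21$ & $\log\log n+3$ & $\log\log n+1+o(1)$ & Theorem \ref{thm:loglog}\\
$n+5$ & $\log n+1$ & $\log\log n+O(1)$ & Theorem \ref{thm:n5}\\
$n+4$ & $\log n+1$ & $\log n+O(1)$ & Theorem \ref{thm:n4}\\
$11$ & $\log n+12\log\log n+O(1)$ & $\log n+O(1)$ & Theorem \ref{thm:nine}\\
$9$ & $2\log n+12\log\log n+O(1)$ & $\log n+O(1)$ & Theorem \ref{thm:nine}\\
\hline\hline
\end{tabular}
\end{table}

The code for nine reads rests on two facts. First, two sequences with the same weight, the same VT syndrome, and nine common reads differ only in a window made of boundedly many pieces of period at most two. A statement of this kind was proved for eleven reads in \cite{LSG26}, where the window is then protected with $12\log\log n+O(1)$ bits. Second, such pairs are rigid: however long the window is, it can be changed in only boundedly many relevant ways. Coloring a graph of bounded degree therefore removes these pairs at constant cost.

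When $N$ is linear in $n$, we follow \cite{LSG25} in using the number of runs to control intersections. We sort the sequences by their number of runs and use a different check in each range. The matching lower bounds adapt the clique cover method of \cite{CKY}, which was sharpened in \cite{SG}. Related thresholds for two insertions appear in \cite{YLZG}.

Section~\ref{sec:pre} fixes notation and recalls known facts. Section~\ref{sec:key} states our lemmas on intersections, and Section~\ref{sec:codes} derives Theorem~\ref{thm:main} from them. The lemmas are proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what is left unresolved here.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Let $\Sigma=\{0,1\}$ and $[i,j]=\{i,\dots,j\}$. For $\x\in\Sigma^n$, we write $\x_{[i,j]}=x_i\cdots x_j$. The complement, weight, and number of runs of $\x$ are denoted by $\overline{\x}$, $\wt(\x)$, and $r(\x)$, and its VT syndrome is the integer $\VT(\x)=\sum_k kx_k$. The sequence $\x^{(i)}$ is $\x$ with its $i$-th symbol deleted. The Hamming distance is $d_H$.

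A sequence is \emph{alternating} if no two adjacent symbols are equal, and \emph{$2$-periodic} if it is constant or alternating. The \emph{breaks} of $\x$ are the positions $1$ and $n$, together with all $k\in[2,n-1]$ such that $x_{k-1}\ne x_{k+1}$. A substring with no break in its interior is $2$-periodic. One deletion, insertion, or substitution changes the number of breaks by at most three.

\subsection{Errors and Codes}

Let $\D(\x)=\{\x^{(i)}:i\in[1,n]\}$ and $\Sb(\x)=\{\bm w:d_H(\bm w,\x)\le1\}$, so that $\B(\x)=\bigcup_{\z\in\D(\x)}\Sb(\z)$. We abbreviate $\B(\x)\cap\B(\y)$ to $\B(\x,\y)$, and likewise for $\D$ and $\Sb$. For distinct $\x,\y\in\Sigma^n$, we always write
\[
d=|\D(\x,\y)|,\qquad h=d_H(\x,\y),
\]
and we let $m_1<\dots<m_h$ be the positions where they differ, called \emph{mismatches}. The pair is an \emph{$\ell$-flip} if $\x=\bm a\bm c\bm b$ and $\y=\bm a\overline{\bm c}\bm b$, where $\bm c$ is alternating of length $\ell$.

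An \emph{alignment} is a pair $(i,j)\in[1,n]^2$, and its \emph{cost} is $d_H(\x^{(i)},\y^{(j)})$. It is \emph{forward} if $i\le j$, \emph{backward} if $i\ge j$, and \emph{admissible} if its cost is at most two. Its \emph{interval} consists of the positions between $i$ and $j$ inclusive. The set $\B(\x,\y)$ is the union of the sets $\Sb(\x^{(i)},\y^{(j)})$ over all admissible alignments. As observed in \cite{SCQ}, a forward alignment has cost
\begin{equation}\label{eq:cost}
|\{k\notin[i,j]:x_k\ne y_k\}|+|\{k\in[i,j-1]:x_{k+1}\ne y_k\}|.
\end{equation}
Backward alignments are described by exchanging $\x$ and $\y$.

\subsection{Useful Tools}

\begin{lemma}[\cite{Lev66}]\label{lem:VT}
Distinct sequences in $\VT_a(n)\triangleq\{\x\in\Sigma^n:\VT(\x)\equiv a\pmod{2n}\}$ satisfy $d=0$ and $h\ge3$.
\end{lemma}

\begin{lemma}[\cite{Lev01,CKY}]\label{lem:basic}
For distinct $\x,\y\in\Sigma^n$, the set $\Sb(\x,\y)$ has two elements if $h\le2$ and is empty otherwise. Moreover, $d\le2$, with equality if and only if the pair is an $\ell$-flip with $\ell\ge2$.
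\end{lemma}

The sequences $\x^{(k)}$ and $\x^{(k+1)}$ are equal if $x_k=x_{k+1}$, and otherwise differ exactly in coordinate $k$. This gives the following description of a deletion ball; see also \cite[Lemma 5]{AY}.

\begin{lemma}\label{lem:path}
Let $\bm p_t$ be obtained by deleting a symbol from the $t$-th run of $\x$. Then $\bm p_1,\dots,\bm p_{r(\x)}$ is a path in the hypercube along which coordinates change in increasing order, each at most once. In particular, $d_H(\bm p_t,\bm p_{t'})=|t-t'|$.
\end{lemma}

We call this the \emph{path of $\x$}. Its vertex set is $\D(\x)$.

\begin{lemma}[{\cite[Section V]{LSG25}}]\label{lem:LSG}
Let $1\le h\le2$, $S=\bigcup_{\z\in\D(\x,\y)}\Sb(\z)$, and $D=\bigcup_{\bm w\in\Sb(\x,\y)}\D(\bm w)$. Then $S\cup D\subseteq\B(\x,\y)$ and $|\B(\x,\y)\setminus(S\cup D)|\le4$.
\end{lemma}

\section{Key Lemmas}\label{sec:key}

In this section $\x,\y\in\Sigma^n$ are distinct. The first three lemmas estimate the intersection size for all pairs.

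\begin{lemma}[The Case of $h\le2$]\label{lem:small}
If $h\le 2$, then $\big||\B(\x,\y)|-dn-2r(\x)\big|\le20$.
\end{lemma}

\begin{lemma}[The Case of $h\ge3$ and $d\le1$]\label{lem:large}
Let $h\ge3$. Then $|\B(\x,\y)|\le22$ if $d=0$, and $|\B(\x,\y)|\le n+17$ if $d=1$.
\end{lemma}

The upper bound $2n+8$ in the next lemma is from \cite{LSG25}. We also need the cases of equality and the dependence on $\ell$.

\begin{lemma}[The Case of $h\ge3$ and $d=2$]\label{lem:flip}
Let $\x=\bm a\bm c\bm b$ and $\y=\bm a\overline{\bm c}\bm b$ be an $\ell$-flip. Then $|\B(\x,\y)|$ is at most $2n+4$ for $\ell=3$, at most $2n+6$ for $\ell=4$, and at most $2n+8$ for $\ell\ge5$. The last two bounds hold with equality if each of $\bm a$ and $\bm b$ contains both symbols.
\end{lemma}

The following lemma accounts for the jump between $n+4$ and $n+5$.

\begin{lemma}\label{lem:n4}
Let $n\ge6$ and $d\ge1$.
\begin{enumerate}
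\item If the paths of $\x$ and $\y$ share a vertex that is an endpoint of neither, then $|\B(\x,\y)|\ge n+4$.
\item If $|\B(\x,\y)|\ge n+5$, then one of $\x,\y$ has at most $13$ breaks in $[m_1,m_h]$.
\end{enumerate}
\end{lemma}

The last two lemmas underlie the code for nine reads.

\begin{definition}
The ordered pair $(\x,\y)$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
\x=\bm a\,1\,\bm c\,0\,\bm f\,\bm b,\qquad \y=\bm a\,\bm c\,1\,\bm f\,0\,\bm b,
\end{equation}
where $\bm c$ starts with $0$, $\bm f$ ends with $1$, and the number of zeros in $\bm c$ equals $\wt(\bm f)$. The sequences $\x$ and $\y$ are \emph{linked} if one of $(\x,\y)$, $(\y,\x)$, $(\overline\x,\overline\y)$, $(\overline\y,\overline\x)$ is balanced.
\end{definition}

\begin{lemma}\label{lem:nine}
Suppose that $\wt(\x)=\wt(\y)$, $\VT(\x)=\VT(\y)$, and $|\B(\x,\y)|\ge9$. Then $\x$ and $\y$ are linked, and one of them has at most $13$ breaks in $[m_1,m_h]$.
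\end{lemma}

\begin{lemma}\label{lem:rigid}
A sequence of any length with at most $31$ breaks is linked to at most $12\cdot651^2$ sequences that have the same number of breaks as it does.
\end{lemma}

\section{Reconstruction Codes}\label{sec:codes}

We now prove Theorem~\ref{thm:main}, taking $n$ to be sufficiently large. Two distinct sequences are \emph{confusable} if $|\B(\x,\y)|\ge N$. The \emph{density} of $U\subseteq\Sigma^n$ is $2^{-n}|U|$. For $t\in\{1,2,3\}$, define
\[
L_t=\{\x:(t-1)n+2r(\x)<N-20\},\qquad H_t=\{\x:(t-1)n+2r(\x)\ge N+20\}.
\]
Then $L_3\subseteq L_2\subseteq L_1$ and $H_1\subseteq H_2\subseteq H_3$. By Lemma~\ref{lem:small},
\begin{equation}\label{eq:LH}
\text{a pair with $h\le2$ is confusable if $\x\in H_{d+1}$, and is not confusable if $\x\in L_{d+1}$.}
\end{equation}
For uniform $\x$, the variable $r(\x)-1$ is binomial with parameters $n-1$ and $1/2$. Hence, uniformly in $N$, the set $L_t$ has density $\Phi_t+o(1)$, and $L_t\cap H_{t+1}$ has density $\Phi_t-\Phi_{t+1}+o(1)$ for $t\le2$. The complement of $L_t\cup H_t$ has density $O(n^{-1/2})$.

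Let $P=\lceil\log n+\log\log n\rceil$, and let $\mathcal R$ consist of the sequences with no $2$-periodic substring longer than $P$. By the union bound, $\mathcal R$ has density at least $1-n2^{1-P}=1-o(1)$.

For the lower bounds, let $T=\lfloor\log n-3\log\log n\rfloor$ and consider two subsets of $\Sigma^T$:
\[
G_1=\{0^k10^{T-k-1}:1\le k\le T-2\},\qquad G_2=\{\bm g_1,\dots,\bm g_{T-1}\}.
\]
Here $\bm g_k$ starts with $0$, and its only two equal adjacent symbols are in positions $k$ and $k+1$. Two members of $G_1$ have $h=2$ and $d\ge1$. The members $\bm g_k,\bm g_{k'}$ of $G_2$ form a $|k-k'|$-flip.

Fix $G\in\{G_1,G_2\}$ and divide the first $T\lfloor n/T\rfloor$ positions into blocks of length $T$. Call $\x$ \emph{regular} if its first and last blocks are not constant and some other block lies in $G$. Replacing the leftmost such other block by each member of $G$ gives the \emph{$G$-class} of $\x$. These classes have size $|G|$ and partition the regular sequences. The remaining sequences have density at most
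\[
2^{2-T}+(1-2^{-T})^{\lfloor n/T\rfloor-2}=o(1/\log n).
\]
The members of $G$ share their first symbol, last symbol, and number of runs, so $r$ is constant on each class. Consequently, if $U$ is defined by a condition on $r(\x)$, and $\C$ has at most $K$ elements in each $G$-class inside $U$, then
\begin{equation}\label{eq:cover}
|\C\cap U|\le \frac{K|U|}{|G|}+o\Big(\frac{2^n}{\log n}\Big).
\end{equation}

\subsection{The Case of $N\ge 2n+9$}

\begin{theorem}\label{thm:const}
For $N\ge2n+9$, the largest $(n,N;\B)$-reconstruction code has density $\frac12(\Phi_2+\Phi_3)+o(1)$.
\end{theorem}

\begin{IEEEproof}
For a suitable $a$, the code
\[
\C=L_3\cup\{\x\in L_2\cap H_3:\VT(\x)\equiv a\pmod 2\}
\]
has density at least $\Phi_3+\frac12(\Phi_2-\Phi_3)-o(1)$. Suppose that $\x,\y\in\C$ are confusable. Lemmas~\ref{lem:large} and~\ref{lem:flip} give $h\le2$. Since $\C\subseteq L_2$, \eqref{eq:LH} gives $d=2$, and then also $\x,\y\notin L_3$. The pair is thus a $2$-flip, so its VT syndromes differ by one. This contradicts the parity check.

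Conversely, let $\C$ be any $(n,N;\B)$-reconstruction code. By \eqref{eq:LH}, a $G_1$-class inside $H_2$ contains at most one codeword, so $\C\cap H_2$ has density $o(1)$. In a $G_2$-class inside $H_3$, the indices of two codewords cannot differ by two. Such a class therefore contains at most $(T+1)/2$ codewords. Apply \eqref{eq:cover} to $U=L_2\cap H_3$ and add the density of $L_3$. The density of $\C$ is then at most $\Phi_3+\frac12(\Phi_2-\Phi_3)+o(1)$.
\end{IEEEproof}

Since $\Phi_2\ge1/2$ in this range, taking logarithms gives part 1 of Theorem~\ref{thm:main}.

\subsection{The Case of $n+5\le N\le 2n+8$}

\begin{theorem}\label{thm:loglog}
For $n+18\le N\le2n+8$, the largest $(n,N;\B)$-reconstruction code has density
\[
\frac{\Phi_1+(\kappa-1)\Phi_2+o(1)}{\log n}.
\]
\end{theorem}

\begin{IEEEproof}
Let $q$ be the least prime with $q\ge P+5$ and $q\equiv1\pmod4$. The prime number theorem for arithmetic progressions gives $q=(1+o(1))\log n$. Let $g$ be a primitive root modulo $q$. Then $-g=g^{(q+1)/2}$ is also primitive, because $(q+1)/2$ is coprime to $q-1$. Put $E=\{0,1\}$ if $\kappa=2$, and $E=\{0,1,4\}$ if $\kappa=3$. Define
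\begin{align*}
\C_1&=\Big\{\x\in\mathcal R\cap L_1\cap H_2:\ \sum_k g^kx_k\equiv a\pmod q\Big\},\\
\C_2&=\Big\{\x\in\mathcal R\cap L_2:\ \sum_k(-1)^kx_k\in b+E\pmod q\Big\}.
\end{align*}
By averaging over $a$ and $b$, we may assume that $\C_1\cup\C_2$ has density at least $(\Phi_1-\Phi_2+\kappa\Phi_2-o(1))/q$.

Suppose that $\x,\y\in\C_1\cup\C_2$ are confusable. By Lemma~\ref{lem:large}, either $h\le2$ or $d=2$. Since $\x\in L_1$, \eqref{eq:LH} gives $d\ge1$. Hence $|r(\x)-r(\y)|\le2$, and so $\x$ and $\y$ lie in the same part.
\begin{itemize}
\item Let $\x,\y\in\C_1$. If $h=1$, the two sums differ by $\pm g^{m_1}$. If $h=2$, apply \eqref{eq:cost} to an alignment of cost zero. It shows that $x_{m_1}\ne x_{m_2}$ and that $\x$ has a constant substring of length $m_2-m_1$. The sums then differ by $\pm(g^{m_2}-g^{m_1})$ with $m_2-m_1\le P$. If the pair is an $\ell$-flip, then $\ell\le P$ and the sums differ by $\pm g^{m_1}(1-(-g)^\ell)/(1+g)$. None of these differences vanishes modulo $q$, since $g$ and $-g$ have order $q-1>P$.
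\item Let $\x,\y\in\C_2$. Now \eqref{eq:LH} forces $d=2$, so the pair is an $\ell$-flip with $2\le\ell\le P$, and the two sums differ by $\pm\ell$. As $\ell+4<q$, this is possible only if $\kappa=3$ and $\ell\in\{3,4\}$. But then $|\B(\x,\y)|\le2n+6<N$ by Lemma~\ref{lem:flip}.
\end{itemize}
Both cases are impossible, so $\C_1\cup\C_2$ is an $(n,N;\B)$-reconstruction code.

Conversely, let $\C$ be any such code. By \eqref{eq:LH}, $\C\cap H_1$ has minimum Hamming distance at least three, and hence density at most $1/(n+1)$. A $G_1$-class inside $L_1\cap H_2$ contains at most one codeword.

Now consider a $G_2$-class. Two members whose indices differ by two are confusable by Lemma~\ref{lem:small}, since $r(\x)\ge T-1$. By Lemma~\ref{lem:flip}, the indices of two codewords in the class must therefore differ by $1$ or $3$ when $N\le2n+6$, and by $1$, $3$, or $4$ when $N\le2n+8$. In the first case all differences are odd, so there are at most two codewords. In the second case the indices lie among five consecutive integers and no two differ by two, so there are at most three. Thus every $G_2$-class contains at most $\kappa$ codewords.

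Apply \eqref{eq:cover} to $L_1\cap H_2$ with $G_1$, and to $L_2$ with $G_2$. The density of $\C$ is at most $(\Phi_1-\Phi_2+\kappa\Phi_2+o(1))/\log n$.
\end{IEEEproof}

As $\Phi_1\ge1/2$ here, this proves part 2 of Theorem~\ref{thm:main}. It also gives the lower bound in part 3, because $\rho(n,N)$ is non-increasing in $N$. For the upper bound, we use a shifted VT code \cite{SWGY} with restricted runs.

\begin{theorem}\label{thm:n5}
For all $a$ and $b$, the set
\[
\C=\{\x\in\mathcal R:\ r(\x)\le n/2-8,\ \wt(\x)\equiv a\ (\mathrm{mod}\ 2),\ \VT(\x)\equiv b\ (\mathrm{mod}\ 14P)\}
\]
is an $(n,n+5;\B)$-reconstruction code. For some $a$ and $b$, its redundancy is at most $\log\log n+6$.
\end{theorem}

\begin{IEEEproof}
Suppose that distinct $\x,\y\in\C$ satisfy $|\B(\x,\y)|\ge n+5$. Lemmas~\ref{lem:small} and~\ref{lem:large} rule out $d=0$. By Lemma~\ref{lem:n4}, the interval $[m_1,m_h]$ is covered by at most $14$ substrings of $\x$, or of $\y$, that are $2$-periodic. Hence $m_h-m_1<14P$.

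The weights have the same parity, so a common subsequence of length $n-1$ arises by deleting the same symbol from both sequences. Thus one sequence is obtained from the other by moving a symbol from position $m_1$ to position $m_h$. The absolute change in the VT syndrome is the number of opposite symbols passed, which lies in $[1,m_h-m_1]$. This is a contradiction.

By averaging, some $a$ and $b$ give density at least $(1/2-o(1))/(28P)$. The redundancy bound follows from $\log56<6$.
\end{IEEEproof}

\subsection{The Case of $9\le N\le n+4$}

By monotonicity, the next two theorems give part 4 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:n4}
We have $\rho(n,n+4)\ge\log n-o(1)$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:n4}, the paths of distinct codewords have disjoint interiors. Hence $\sum_{\x\in\C}\max\{r(\x)-2,0\}\le2^{n-1}$. By Hoeffding's inequality, all but $o(2^n/n)$ sequences have at least $n/2-n^{2/3}$ runs. Therefore $|\C|\le(1+o(1))2^n/n$.
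\end{IEEEproof}

For the construction, consider the graph whose vertices are the finite binary sequences with at most $31$ breaks. Join two of them if they are linked and have the same number of breaks. Every component is finite. By Lemma~\ref{lem:rigid}, greedy coloring gives a proper coloring $\chi$ with values in $\mathbb Z_Q$, where $Q=12\cdot651^2+1$.

Let $1=k_1<\dots<k_{\nu(\x)}=n$ be the breaks of $\x$. For $e\in\{0,15\}$, the \emph{$e$-cuts} of $\x$ are $1$, $n$, and all $k_s$ with $s\equiv e\pmod{30}$. An \emph{$e$-tile} is a substring $\x_{[k,k']}$, where $k<k'$ are consecutive $e$-cuts. The breaks of a tile, viewed as a sequence on its own, correspond to the breaks of $\x$ in $[k,k']$. There are at most $31$ of them, so we may define
\[
\chi_e(\x)\triangleq\sum_{e\text{-tiles }\bm w\text{ of }\x}\chi(\bm w)\ \in\mathbb Z_Q.
\]
Summing local checks over two staggered partitions is a standard device, used for example in \cite{LSG26,YG}. Our partitions are determined by counting breaks instead of positions.

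\begin{theorem}\label{thm:nine}
Fix the values of $\wt(\x)\bmod4$, $\VT(\x)\bmod 4n$, $\nu(\x)\bmod10$, $\chi_0(\x)$, and $\chi_{15}(\x)$. The sequences $\x\in\Sigma^n$ with these values form an $(n,9;\B)$-reconstruction code. Consequently, $\rho(n,9)\le\log n+52$.
\end{theorem}

\begin{IEEEproof}
Suppose that distinct codewords satisfy $|\B(\x,\y)|\ge9$. A deletion lowers the weight by $0$ or $1$ and lowers the VT syndrome by an amount in $[0,n]$. A subsequent substitution changes them by at most $1$ and $n-1$, respectively. Since $\B(\x,\y)\ne\emptyset$, the weights of $\x$ and $\y$ differ by at most $3$, and their syndromes differ by less than $3n$. Both differences are therefore zero.

By Lemma~\ref{lem:nine}, $\x$ and $\y$ are linked. They are thus three edits apart, so $|\nu(\x)-\nu(\y)|\le9$, and hence $\nu(\x)=\nu(\y)$.

Outside $I=[m_1-1,m_h+1]$, the two sequences have the same breaks. As the totals agree, these breaks also have the same indices. By Lemma~\ref{lem:nine}, the breaks inside $I$ occupy at most $15$ consecutive indices, which are the same for $\x$ and $\y$. At most one of these indices is a multiple of $15$. Choose $e\in\{0,15\}$ so that none of them is congruent to $e$ modulo $30$.

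Then $\x$ and $\y$ have the same $e$-cuts, and no $e$-cut other than $1$ or $n$ lies in $I$. So their $e$-tiles coincide, except for the one pair that contains $[m_1,m_h]$. These two tiles are linked and have the same number of breaks, so their colors differ. It follows that $\chi_e(\x)\ne\chi_e(\y)$, a contradiction.

The five values can be chosen in $160Q^2n<2^{52}n$ ways, which gives the redundancy bound.
\end{IEEEproof}

This code lies inside some $\VT_a(n)$, as do the codes for constant $N$ in \cite{LSG25,LSG26}. Among such codes, the number nine cannot be lowered.

\begin{theorem}\label{thm:eight}
Every $(n,8;\B)$-reconstruction code $\C\subseteq\VT_a(n)$ has redundancy at least $2\log n-O(1)$.
\end{theorem}

\begin{IEEEproof}
Replacing an occurrence of $10$ in a codeword by $01$ gives a sequence $\bm w\in\VT_{a+1}(n)$. Suppose that three codewords give the same $\bm w$. They correspond to three disjoint occurrences of $01$ in $\bm w$. The outer two occurrences give codewords $\bm a10\bm c01\bm b$ and $\bm a01\bm c10\bm b$, where $\bm c$ contains both symbols. The balls of both codewords contain $\bm a\alpha\bm c\beta\beta\bm b$ and $\bm a\beta\beta\bm c\alpha\bm b$ for all $\alpha,\beta\in\Sigma$. These eight sequences are distinct, since an equality between the two forms would make $\bm c$ constant. This contradicts the assumption on $\C$.

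Thus each $\bm w$ arises from at most two codewords. By Lemma~\ref{lem:VT} and the Hamming bound, $|\VT_{a+1}(n)|\le2^n/(n+1)$. All but $o(2^n/n^2)$ sequences contain $10$ at least $n/5$ times. Hence $|\C|=O(2^n/n^2)$.
\end{IEEEproof}

\section{Missing Proofs}\label{sec:proofs}

We begin with four claims that are used repeatedly.

\begin{claim}\label{cla:trim}
Let $m_a$ and $m_b$ be the first and last mismatches in the interval of a forward alignment $(i,j)$. The cost of $(m_a,m_b)$ is at most that of $(i,j)$. If the costs are equal, then $\x^{(i)}=\x^{(m_a)}$ and $\y^{(j)}=\y^{(m_b)}$.
\end{claim}

\begin{IEEEproof}
By \eqref{eq:cost}, the difference of the costs counts the $k\in[i,m_a-1]$ with $x_k\ne x_{k+1}$ and the $k\in[m_b,j-1]$ with $y_k\ne y_{k+1}$.
\end{IEEEproof}

\begin{claim}\label{cla:near}
Let $|\bm v|=|\bm u|+1$ and $A=\{\bm p\in\D(\bm v):d_H(\bm p,\bm u)=1\}$. Then $|A|\le2$. If $\bm u\notin\D(\bm v)$, the following also hold.
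\begin{enumerate}
\item If $|A|=2$, then $\wt(\bm v)-\wt(\bm u)\in\{-1,2\}$.
\item The set $\Sb(\bm u)\cap\B(\bm v)$ has at most four elements other than $\bm u$.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
Distinct elements of $A$ are at distance two, so $|A|\le2$ by Lemma~\ref{lem:path}. Now let $\bm u\notin\D(\bm v)$. If $A=\{\bm p_t,\bm p_{t+2}\}$, then $\bm u$ and $\bm p_{t+1}$ are the two common neighbors of these vertices. If the $t$-th run of $\bm v$ consists of the symbol $\sigma$, then
\[
\wt(\bm u)=\wt(\bm p_t)+\wt(\bm p_{t+2})-\wt(\bm p_{t+1})=\wt(\bm v)+1-3\sigma.
\]
This proves the first statement.

Next, suppose that changing coordinate $k$ of $\bm u$ gives a sequence within distance one of some $\bm p\in\D(\bm v)$. Since $\bm p\ne\bm u$, the sequences $\bm p$ and $\bm u$ differ in coordinate $k$, and $d_H(\bm p,\bm u)\le2$. Let $\bm p'$ and $\bm p''$ be the first and last vertices of the path within distance two of $\bm u$. Coordinate $k$ changes at most once along the path, so $\bm p'$ or $\bm p''$ also differs from $\bm u$ there. This leaves at most four values of $k$.
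\end{IEEEproof}

For $\mu\in[1,n]$, let $F_\mu(\x,\y)$ be the union of the sets $\Sb(\x^{(i)},\y^{(j)})$ over $i\le\mu\le j$.

\begin{claim}\label{cla:split}
Let $\x\ne\y$, and let $\gamma$ be the least cost of an alignment with $i\le\mu\le j$.
\begin{enumerate}
\item We always have $|F_\mu(\x,\y)|\le n+4$. If $\gamma\ge1$, then $|F_\mu(\x,\y)|\le9$.
\item Suppose that $\wt(\x)=\wt(\y)$ and $\VT(\x)=\VT(\y)$. Then $\gamma\ge1$ and $|F_\mu(\x,\y)|\le7$. If moreover $\gamma\ge2$, then $|F_\mu(\x,\y)|\le4$.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
Write $\x=\bm v\bm u'$ and $\y=\bm u\bm v'$ with $|\bm v|=\mu$ and $|\bm u|=\mu-1$. The alignments in question give the pairs $(\bm p\bm u',\bm u\bm q)$ with $\bm p\in\D(\bm v)$ and $\bm q\in\D(\bm v')$. Let $\alpha$ and $\beta$ be the minima of $d_H(\bm p,\bm u)$ and $d_H(\bm q,\bm u')$, so that $\gamma=\alpha+\beta$. Define $A$ for $(\bm u,\bm v)$ and $A'$ for $(\bm u',\bm v')$ as in Claim~\ref{cla:near}.

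A sequence $\bm w\bm w'\in F_\mu(\x,\y)$ with $|\bm w|=\mu-1$ satisfies, for some $\bm p$ and $\bm q$,
\[
d_H(\bm w,\bm p)+d_H(\bm w',\bm u')\le1,\qquad d_H(\bm w,\bm u)+d_H(\bm w',\bm q)\le1.
\]
It is therefore of at least one of the following kinds.
\begin{itemize}
\item[(a)] $\bm w'=\bm u'$ and $\bm w\in\Sb(\bm u)\cap\B(\bm v)$. If $\beta\ge1$, then also $\bm w=\bm u$.
\item[(b)] $\bm w=\bm u$ and $\bm w'\in\Sb(\bm u')\cap\B(\bm v')$. If $\alpha\ge1$, then also $\bm w'=\bm u'$.
\item[(c)] $\bm w\in A$ and $\bm w'\in A'$.
\end{itemize}
Kinds (a) and (b) lie in $\Sb(\bm u\bm u')$, which has $n$ elements, and kind (c) has at most four. This gives the bound $n+4$. By Claim~\ref{cla:near}, we also have
\begin{equation}\label{eq:F}
|F_\mu(\x,\y)|\le
\begin{cases}
1+|A||A'|,&\alpha,\beta\ge1,\\
5+|A||A'|,&\{\alpha,\beta\}=\{0,1\},\\
4,&\min\{\alpha,\beta\}=0,\ \gamma\ge2.
\end{cases}
\end{equation}
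For the last line, note that $\alpha\ge2$ implies $A=\emptyset$ and $\bm u\notin\B(\bm v)$, and similarly for $\beta$. The first statement follows.

Under the hypotheses of the second statement, $\gamma\ge1$ by Lemma~\ref{lem:VT}, and
\[
\delta\triangleq\wt(\bm v)-\wt(\bm u)=\wt(\bm v')-\wt(\bm u').
\]
If $(\alpha,\beta)=(1,0)$, then $\delta\in\{0,1\}$. Hence $|A|\le1$ by Claim~\ref{cla:near}, and \eqref{eq:F} gives the bound $7$. The case $(\alpha,\beta)=(0,1)$ is symmetric.

It remains to exclude $|A|=|A'|=2$ when $\alpha,\beta\ge1$. In that situation $\delta\in\{-1,2\}$, and by complementing both sequences we may take $\delta=2$. Then $\bm u$ arises from $\bm v$, and $\bm u'$ from $\bm v'$, by deleting a $1$ and turning another $1$ into $0$. These operations cannot increase the weight of a prefix or suffix of any given length. Comparing prefixes for $k<\mu$ and suffixes for $k\ge\mu$, we obtain $\wt(\x_{[1,k]})\ge\wt(\y_{[1,k]})$ for every $k$. But
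\[
\sum_{k=1}^n\wt(\x_{[1,k]})=(n+1)\wt(\x)-\VT(\x)
\]
has the same value for $\y$. All prefix weights thus agree, which contradicts $\x\ne\y$.
\end{IEEEproof}

\begin{claim}\label{cla:breaks}
Suppose that the alignment $(m_1,m_h)$ has cost at most one, and that either $h\le4$ or some backward alignment is admissible. Then $\x$ has at most $13$ breaks in $[m_1,m_h]$.
\end{claim}

\begin{IEEEproof}
Put $J=\emptyset$ if $h\le4$. Otherwise put $J=[j+1,i]$, where $(i,j)$ is an admissible backward alignment. With at most four exceptions, $y_k=x_{k-1}$ for $k\in J$ and $y_k=x_k$ for $k\notin J$. With at most one exception, $y_k=x_{k+1}$ on $[m_1,m_h-1]$. So there is a set $Z$ with $|Z|\le5$ such that every $k\in[m_1,m_h-1]\setminus Z$ satisfies $x_{k+1}=x_{k-1}$ if $k\in J$, and $x_{k+1}=x_k$ if $k\notin J$.

Let $k\in[m_1+1,m_h-1]$ be a break with $k-1,k\notin Z$. Then $k\notin J$, so $x_k=x_{k+1}\ne x_{k-1}$, which forces $k-1\in J$. At most one $k$ has this property. Including $m_1$ and $m_h$, there are at most $2|Z|+1+2\le13$ breaks.
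\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:small}}

Let $S$ and $D$ be as in Lemma~\ref{lem:LSG}. A substitution changes the number of runs by at most two. Hence Lemmas~\ref{lem:basic} and~\ref{lem:path} give
\[
dn-2\le|S|\le dn,\qquad 2r(\x)-6\le|D|\le2r(\x)+4.
\]
By Lemma~\ref{lem:path}, a deletion ball meets a substitution ball in at most three sequences, so $|S\cap D|\le12$. Lemma~\ref{lem:LSG} now gives $-20\le|\B(\x,\y)|-dn-2r(\x)\le8$.

\subsection{Proof of Lemma \ref{lem:large}}

If $h\ge5$, an interval that omits $m_3$ omits at least three mismatches. By \eqref{eq:cost},
\begin{equation}\label{eq:two}
\B(\x,\y)=F_{m_3}(\x,\y)\cup F_{m_3}(\y,\x)\qquad(h\ge5).
\end{equation}
If $h\in\{3,4\}$, consider an admissible alignment whose interval omits $m_2$. This interval omits exactly two mismatches. By Claim~\ref{cla:trim}, the alignment gives the same pair of sequences as $(m_1,m_1)$ or $(m_3,m_3)$ when $h=3$, and as $(m_3,m_4)$ or $(m_4,m_3)$ when $h=4$. Its cost is two, so all such alignments together contribute at most four sequences. Thus for every $h\ge3$ there is a $\mu$ with
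\[
|\B(\x,\y)|\le|F_\mu(\x,\y)|+|F_\mu(\y,\x)|+4.
\]
If $d=0$, Claim~\ref{cla:split} bounds this by $9+9+4=22$.

Let $d=1$. If alignments of cost zero existed in both directions, Claim~\ref{cla:trim} would put both $\x^{(m_1)}$ and $\x^{(m_h)}$ in $\D(\x,\y)$. These would be distinct, because $x_{m_1+1}=y_{m_1}\ne x_{m_1}$. So only one direction has an alignment of cost zero, and the bound is $(n+4)+9+4=n+17$.

\subsection{Proof of Lemma \ref{lem:flip}}

Let $m=|\bm a|$ and $t=\ell-1\ge2$. The two paths share the vertices $\z=\x^{(m+1)}=\y^{(m+\ell)}$ and $\z'=\x^{(m+\ell)}=\y^{(m+1)}$. Renumber coordinate $m+k$ as $k$, and identify a sequence of length $n-1$ with the set of coordinates in which it differs from $\z$. Then $\z=\emptyset$ and $\z'=I\triangleq[1,t]$. Removing $\z$ and $\z'$ leaves three branches of each path, some possibly empty. Their vertices have the following forms.
\begin{center}
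\begin{tabular}{c|l|l}
Branch & Path of $\x$ & Path of $\y$\\ \hline
1 & a nonempty set of coordinates $\le0$ & $I$ and a nonempty set of coordinates $\le0$\\
2 & $[1,k]$ with $1\le k<t$ & $[k',t]$ with $1<k'\le t$\\
3 & $I$ and a nonempty set of coordinates $>t$ & a nonempty set of coordinates $>t$
\end{tabular}
\end{center}
We determine when a vertex of branch $a$ of $\x$ is within distance two of a vertex of branch $b$ of $\y$.
\begin{itemize}
\item Let $(a,b)=(1,1)$. Exactly one of the inequalities $x_m\ne x_{m+1}$ and $y_m\ne y_{m+1}$ holds, so exactly one of the two vertices contains coordinate $0$. Their distance is at least $t+1\ge3$. The case $(3,3)$ is symmetric.
\item For $(1,2)$, $(1,3)$, and $(2,3)$, the two sets are nonempty and disjoint. Both must be neighbors of $\z$.
\item For $(2,1)$, $(3,1)$, and $(3,2)$, their symmetric differences with $I$ are nonempty and disjoint. Both must be neighbors of $\z'$.
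\item For $(2,2)$, the sets differ in coordinates $1$ and $t$. They agree elsewhere only if $(k,k')$ is $(1,t)$ or $(t-1,2)$. So both are neighbors of $\z$, or both are neighbors of $\z'$.
\end{itemize}
Consequently, $\B(\x,\y)=\Sb(\z)\cup\Sb(\z')\cup W\cup W'$. Here $W$ consists of the sets $\{k,k'\}$ for which $\{k\}$ is on the path of $\x$ and $\{k'\}$ is on the path of $\y$, and $W'$ is defined in the same way relative to $\z'$. We have $|W|,|W'|\le4$, with equality if each of $\bm a$ and $\bm b$ contains both symbols.

The element $\{1,t\}$ of $W$ lies in $\Sb(\z')$ exactly when $t\le3$. Every other element of $W$ has a coordinate outside $I$ and at most one inside, so it is not in $\Sb(\z')$. No element of $W$ is in $\Sb(\z)$. The symmetric statements hold for $W'$.

If $t=2$, then $|\Sb(\z)\cup\Sb(\z')|=2n-2$, and the total is at most $2n+4$. If $t\ge3$, the two balls are disjoint. The sets $W$ and $W'$ are then disjoint too, since coordinate $2$ belongs to every element of $W'$ and to no element of $W$. This gives the bounds $2n+6$ for $t=3$ and $2n+8$ for $t\ge4$, with equality as stated.

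\subsection{Proof of Lemma \ref{lem:n4}}

For the first statement, let $\z$ be the shared vertex. If the paths also share a neighbor of $\z$, then $|\B(\x,\y)|\ge2n-2\ge n+4$. Otherwise, the path of $\x$ leaves $\z$ along two coordinates and the path of $\y$ leaves it along two others. Changing one coordinate from each pair gives four elements of $\B(\x,\y)$, in addition to the $n$ elements of $\Sb(\z)$.

For the second statement, exchange $\x$ and $\y$ if necessary so that some forward alignment has cost zero. By Claim~\ref{cla:trim}, $(m_1,m_h)$ has cost zero. If $h\ge5$, then \eqref{eq:two} and Claim~\ref{cla:split} show that some backward alignment is admissible. Now apply Claim~\ref{cla:breaks}.

\subsection{Proof of Lemma \ref{lem:nine}}

By Lemma~\ref{lem:VT} and the equality of the weights, $h$ is even, $h\ge4$, and no alignment has cost zero.

\begin{claim}\label{cla:one}
Some alignment has cost one. If $h\ge6$, there are admissible alignments in both directions.
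\end{claim}

\begin{IEEEproof}
Let $h\ge6$. By Claim~\ref{cla:split}, each set on the right of \eqref{eq:two} has at most seven elements, so both are nonempty. One of them has at least five elements, and for that set $\gamma=1$.

Let $h=4$. The equal weights and syndromes force $x_{m_1}=x_{m_4}\ne x_{m_2}=x_{m_3}$ and $m_2-m_1=m_4-m_3$. Assume that no alignment has cost one. Then every admissible alignment has cost two and contributes two sequences. By Claim~\ref{cla:trim}, it suffices to consider the alignments $(m_a,m_b)$ with $a\ne b$. We show that at most four of these are admissible, which contradicts $|\B(\x,\y)|\ge9$.

Let $\bm c_t$ be the common substring strictly between $m_t$ and $m_{t+1}$, and put
\[
\varphi_t=r(y_{m_t}\bm c_tx_{m_{t+1}})-1,\qquad \psi_t=r(x_{m_t}\bm c_ty_{m_{t+1}})-1.
\]
These numbers are even for $t=1,3$ and odd for $t=2$. For $a<b$, \eqref{eq:cost} shows that $(m_a,m_b)$ has cost $3-(b-a)+\sum_{t=a}^{b-1}\varphi_t$. The cost of $(m_b,m_a)$ is the same expression with $\psi$ in place of $\varphi$. The cost is odd for $(a,b)=(2,3)$ and $(1,4)$. Cost two requires $\varphi_1=0$ for $(1,2)$ and $(1,3)$, and it requires $\varphi_3=0$ for $(3,4)$ and $(2,4)$. The same holds with $\psi$ for the backward alignments.

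If $\bm c_1$ and $\bm c_3$ are nonempty, then at most one of $\varphi_1,\psi_1$ and at most one of $\varphi_3,\psi_3$ vanishes. So at most four alignments are admissible. Otherwise both substrings are empty, and all four of these numbers vanish. The costs of $(m_1,m_4)$ and $(m_4,m_1)$ are then $\varphi_2$ and $\psi_2$, so $\varphi_2,\psi_2\ge3$. Only $(1,2)$ and $(3,4)$ remain, each in two directions.
\end{IEEEproof}

Exchange $\x$ and $\y$ if necessary so that a forward alignment $(i,j)$ has cost one. The weights of $\x^{(i)}$ and $\y^{(j)}$ differ, so $x_i\ne y_j$. After complementing both sequences if necessary, we have $x_i=1$ and $y_j=0$. Thus $\y^{(j)}$ is obtained from $\z=\x^{(i)}$ by turning a $0$, say in position $k$, into $1$. Reinserting the deleted symbols gives
\begin{align*}
\VT(\x)&=\VT(\z)+i+\wt(\z_{[i,n-1]}),\\
\VT(\y)&=\VT(\z)+k+\wt(\z_{[j,n-1]})+\varepsilon,
\end{align*}
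where $\varepsilon=1$ if $k\ge j$ and $\varepsilon=0$ otherwise. Hence $k+\varepsilon=i+\wt(\z_{[i,j-1]})\in[i,j]$. This forces $\varepsilon=0$ and $k\in[i,j-1]$.

Write $\z_{[i,j-1]}=\bm c0\bm f$, with the displayed $0$ in position $k$. Then $\x$ and $\y$ have the form \eqref{eq:bal}, and $|\bm c|=k-i=\wt(\bm c)+\wt(\bm f)$. So $\bm c$ has exactly $\wt(\bm f)$ zeros, and this number is positive because $\x\ne\y$. Moving the leading ones of $\bm c$ into $\bm a$ and the trailing zeros of $\bm f$ into $\bm b$ shows that $(\x,\y)$ is balanced.

Finally, $[m_1,m_h]\subseteq[i,j]$, so $(m_1,m_h)$ has cost at most one by Claim~\ref{cla:trim}. Claims~\ref{cla:breaks} and~\ref{cla:one} give the bound on the number of breaks.

\subsection{Proof of Lemma \ref{lem:rigid}}

Reversal and complementation preserve the number of breaks. Moreover, if $(\y,\x)$ is balanced, then so is the pair obtained from $(\x,\y)$ by reversing and complementing both entries. It therefore suffices to fix $\x$ with at most $31$ breaks and to show that at most $3\cdot651^2$ sequences $\y$ with the same number of breaks make $(\x,\y)$ balanced.

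In \eqref{eq:bal}, let $i<p<j$ be the positions in $\x$ of the displayed $1$, the displayed $0$, and the last symbol of $\bm f$. Then $x_ix_{i+1}=10$, $x_p=0$, and $x_j=1$. The sequence $\y$ is obtained by deleting $x_i$, changing $x_p$, and inserting $0$ after $x_j$. Let $\lambda$ be the number of zeros in $\bm c$, which equals $\wt(\bm f)$.

Any two of $i,p,j$ determine the third. Indeed, each of the pairs $(i,p)$ and $(p,j)$ determines $\lambda$. The position $j$ is that of the $\lambda$-th one after $p$, and $i+1$ is that of the $\lambda$-th zero before $p$. Also $p=i+1+\wt(\x_{[i+1,j]})$.

Call a position \emph{free} if no break of $\x$ is within distance $10$ of it. At most $21\cdot31=651$ positions are not free. The lemma thus follows from the next claim.

\begin{claim}
If $\x$ and $\y$ have the same number of breaks, then at most one of $i,p,j$ is free.
\end{claim}

\begin{IEEEproof}
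Suppose that two of them are free. First let $p-i\ge5$ and $j-p\ge5$. The effect of an edit on the number of breaks depends only on the symbols within distance two of it, so the three effects add. Near a free position $\x$ is $2$-periodic, and the edit there increases the number of breaks by two:
\begin{itemize}
\item the deletion turns $10101$ into $1001$;
\item the substitution creates breaks at $p-1$ and $p+1$;
\item the insertion turns $1111$ into $11011$, or $0101$ into $01001$.
\end{itemize}
Two edits thus add four breaks, and the third removes at most three. So $\y$ has more breaks than $\x$.

Now let $p-i\le4$ or $j-p\le4$. One of the two close positions is free, so $\x$ has no break in $[p-6,p+6]$. Thus $8\le p\le|\x|-7$ and $\x_{[p-7,p+7]}$ is $2$-periodic. This substring contains $x_p=0$ and one of $x_i=1$, $x_j=1$, so it is alternating. It follows that $\lambda\le2$, and then $i=p-2\lambda-1\ge p-5$ and $j=p+2\lambda-1\le p+3$. Hence $\x$ and $\y$ have the same breaks outside $[p-6,p+4]$, and $\x$ has none inside. But $i-1$ is a break of $\y$, because $y_{i-2}=x_{i-2}=x_i\ne y_i$. Again $\y$ has more breaks than $\x$, which contradicts the hypothesis.
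\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have determined the optimal redundancy of binary $(n,N;\B)$-reconstruction codes up to an additive constant for all $N\ge9$, and up to $o(1)$ for all $N\ge n+18$. Two questions are not settled here. The first is the constant term for $9\le N\le n+17$; we made no attempt to optimize the constant $52$. The second is the value of $\rho(n,N)$ up to an additive constant for $N\le8$. By Theorem~\ref{thm:eight}, a code of redundancy $\log n+O(1)$ for eight reads cannot be a subcode of $\VT_a(n)$.

\end{document}
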